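\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\A}{\mathcal A}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rr}[1]{\widetilde{\m^{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Monomial curves in five-space with decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification 2020: 13D40, 13H10 (Primary), 13A30, 20M14
(Secondary)}

\begin{abstract}
Hilbert functions of numerical semigroup rings of small embedding
dimension are studied. A family of complete intersection monomial curves
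of embedding dimension five is constructed, and their Hilbert functions
are computed exactly on an interval. These functions decrease strictly
at arbitrarily many consecutive steps, and by arbitrarily large amounts.
The decrease is traced to the Ratliff-Rush closures of the powers of the
maximal ideal. Examples in every larger embedding dimension are deduced.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a one-dimensional Cohen-Macaulay local ring with Hilbert
function $H_R(n)=\lambda(\m^n/\m^{n+1})$, where $\lambda$ stands for
length. If the associated graded ring $G(\m)$ is Cohen-Macaulay, then
$H_R$ is non-decreasing. Our aim is to show that $H_R$ can decrease when
$R$ is the ring of a complete intersection monomial curve in five-space.
The growth of Hilbert functions of monomial curves has been investigated
by Arslan-Mete \cite{am}, Arslan-Mete-\c{S}ahin \cite{ams},
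Cortadellas-Jafari-Zarzuela \cite{cjz}, D'Anna-Di Marca-Micale
\cite{ddm}, Herzog-Waldi \cite{hw}, Jafari-Zarzuela \cite{jz},
Oneto-Strazzanti-Tamone \cite{ost}, Patil-Tamone \cite{pt} and
\c{S}ahin \cite{sa}, among others.

J. D. Sally asked whether $H_R$ is non-decreasing when the embedding
dimension is small. J. Elias \cite{e} proved this for equicharacteristic
rings of embedding dimension three. F. Orecchia \cite{o} found
counterexamples in embedding dimension at least five, and S. K. Gupta and
L. G. Roberts \cite{gr} in embedding dimension four. Their rings are not
numerical semigroup rings. For semigroup rings, the example of J. Herzog
and R. Waldi \cite{hw} from 1975 has ten generators. We know of no
published example with fewer, and embedding dimensions four to nine are
recorded as open in \cite{ddm} and \cite{sa}.

M. E. Rossi \cite[Problem 4.9]{r} asked whether $H_R$ is non-decreasing
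when $R$ is Gorenstein. A. Oneto, F. Strazzanti and G. Tamone \cite{ost}
answered this in the negative by means of numerical duplications of large
embedding dimension. For complete intersections the answer is positive in
codimension two, by T. J. Puthenpurakal \cite{p}, and for several families
obtained by gluing \cite{am}, \cite{ams}, \cite{jz}. See \cite{erv} for a
discussion of this case.

We settle both questions for monomial curves in every embedding dimension
at least five, over any field. The main result, Theorem \ref{main},
concerns the semigroup generated by
$$
470pq-12p,\quad 470pq,\quad 470pq+5q,\quad (470a-190)pq,\quad
(940a-613)pq,
$$
where $a\geq3$, $q\geq 11a$ is prime to $6$, and $p=(5q-1)/2$. Its ring
is a complete intersection of embedding dimension five, and we prove that
$$
H_R(n)-H_R(n+1)=a-2 \quad\mbox{ for }\quad 34q+50\leq n<35q-2a-6 .
$$
In view of Elias' theorem, four is the only embedding dimension in which
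the questions are still undecided for monomial curves. We do not settle
that case.

Our discussion of Ratliff-Rush closures parallels the work of A. V. Jayanthan and
J. K. Verma \cite{jv} on fiber cones. They compare the lengths
$\lambda(KI^{n+1}/KJI^n)$ with the corresponding lengths for the
Ratliff-Rush closures $rr_K(I^n)$, through the finite length module
$\oplus_n\, rr_K(I^n)/KI^n$, and so obtain bounds on reduction numbers and
depths. In section 2 we make the same comparison for $K=R$ and $I=\m$. It
shows that $H_R$ can decrease only where the Hilbert function of this
module fails to be convex.

The main ingredient is a covering of a two-dimensional torus by four
translates of a triangle, which makes that function concave. It leads to
the semigroups of section 3 and to twelve relations among their
generators. In section 4 we use these relations to compute $H_R(n)$. The
final section treats the Ratliff-Rush closures and larger embedding
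dimensions, and gives a numerical example.

\section{Ratliff-Rush closure and the growth of the Hilbert function}

In this section $(R,\m)$ is a one-dimensional Cohen-Macaulay local ring of
multiplicity $e$, and $z$ is an element that generates a reduction of
$\m$. The Ratliff-Rush closure \cite{rr} of $\m^n$ is
$\rr{n}=\bigcup_{k\geq1}(\m^{n+k}:\m^k)$. For $n\geq0$ put
$$
\nu_n=\lambda(\m^{n+1}/z\m^n),\qquad
\rho_n=\lambda(\rr{n+1}/z\rr{n}),\qquad
\delta_n=\lambda(\rr{n}/\m^n).
$$
The numbers $\nu_n$ and $\rho_n$ are those of \cite[section 3]{jv} for
$K=R$ and $I=\m$. The following facts are well known, and we recall the
short proof.

\begin{proposition}\label{compare}
For all $n\geq0$ the following hold.
\begin{enumerate}
\item[1.] $\rr{n}=\bigcup_{k\geq1}(\m^{n+k}:z^k)$, and
$\rr{n+1}:z=\rr{n}$.
\item[2.] $H_R(n)=e-\nu_n=e-\rho_n+\delta_{n+1}-\delta_n$.
\item[3.] $\rho_{n+1}\leq\rho_n$. Hence
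$H_R(n+1)-H_R(n)\geq\delta_{n+2}-2\delta_{n+1}+\delta_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\m^{r+1}=z\m^r$. If $cz^k\in\m^{n+k}$, then
$c\,\m^{k+r}=cz^k\m^r\subseteq\m^{n+k+r}$. This proves the first formula,
and the second follows from it.

\vskip 2mm\noindent
2. We have $\lambda(L/zL)=e$ for every ideal $L$ of finite colength. Take
$L=\m^n$ and $L=\rr{n}$. This gives $H_R(n)=e-\nu_n$ and
$\lambda(\rr{n}/\rr{n+1})=e-\rho_n$. Now use
$\lambda(R/\m^n)=\lambda(R/\rr{n})+\delta_n$.

\vskip 2mm\noindent
3. By (1), multiplication by $z$ embeds $\rr{n}/\rr{n+1}$ in
$\rr{n+1}/\rr{n+2}$. So $\rho_{n+1}\leq\rho_n$, and the inequality follows
from (2).
\end{proof}

We shall also need an elementary remark on monomials in two variables.

\begin{lemma}\label{twovar}
Every monomial $X^\alpha Y^\beta$ with
$\alpha+\beta\geq\max\{\alpha_1+\beta_0,\ \alpha_2+\beta_1\}-1$ is
divisible by one of $Y^{\beta_0}$, $X^{\alpha_1}Y^{\beta_1}$,
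$X^{\alpha_2}$.
\end{lemma}

\begin{proof}
Otherwise $\beta<\beta_0$, $\alpha<\alpha_2$, and either
$\alpha<\alpha_1$ or $\beta<\beta_1$. Then
$\alpha+\beta\leq\alpha_1+\beta_0-2$ or
$\alpha+\beta\leq\alpha_2+\beta_1-2$.
\end{proof}

\section{A family of complete intersection monomial curves}

From now on $\Bbbk$ is an arbitrary field, and $a,p,q$ are integers with
\begin{equation}\label{param}
a\geq3,\qquad q\geq11a,\qquad \gcd(q,6)=1,\qquad 2p=5q-1 .
\end{equation}
In particular $p\geq26a$, and $5q$ is prime to $12p$. We assign values to
five variables:
$$
\begin{gathered}
\val X=470pq,\qquad \val Y=470pq+5q,\qquad \val Z=470pq-12p,\\
\val W=(470a-190)pq,\qquad \val V=(940a-613)pq .
\end{gathered}
$$
The {\em value} of a monomial is the sum of the values of its factors.
Its {\em degree} is the ordinary total degree. We write $\mu\equiv\mu'$
when two monomials have the same value.

Let $\Gamma$ be the semigroup generated by these five numbers. It is a
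numerical semigroup, because $\val Y-\val X=5q$ and $\val X-\val Z=12p$
are coprime. Let $R=\Bbbk[\![t^\gamma:\gamma\in\Gamma]\!]$. Its
multiplicity is the least generator $e=\val Z$, and $z=t^e$ generates a
reduction of $\m$.

The next proposition describes $\Gamma$ as a succession of gluings in the
sense of C. Delorme \cite{d}.

\begin{proposition}\label{ci}
The ring $R$ is a complete intersection of embedding dimension five.
Precisely, $R\cong\Bbbk[\![X,Y,Z,W,V]\!]/(f_1,f_2,f_3,f_4)$, where
$$
\begin{array}{ll}
f_1=W^{47}-X^{47a-19}, & f_2=V^{10}-X^{10a-9}W^{10},\\[1mm]
f_3=Y^{p}-X^{p-26a+13}W^{16}V^5,\quad & f_4=Z^{q}-X^{q-10a+6}W^2V^4 .
\end{array}
$$
\end{proposition}

\begin{proof}
After division by $pq$, the values of $X$, $Y^p$, $Z^q$, $W$, $V$ are
\begin{equation}\label{units}
470,\qquad 470p+5,\qquad 470q-12,\qquad 470a-190,\qquad 940a-613 .
\end{equation}
It follows that the two terms of each $f_i$ have the same value. So
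$R'=\Bbbk[\![X,Y,Z,W,V]\!]/(f_1,\ldots,f_4)$ maps onto $R$. By
(\ref{param}), the exponents of $X$ in the $f_i$ are positive. Hence
$$
R'/XR'=\Bbbk[\![Y,Z,W,V]\!]/(Y^p,Z^q,W^{47},V^{10}).
$$
Thus $f_1,\ldots,f_4,X$ is a regular sequence, and $R'$ is free of rank
$470pq$ over $\Bbbk[\![X]\!]$. The ring $R$ is free of the same rank
$\val X$, so $R'\cong R$. All the $f_i$ have order at least two, so the
embedding dimension is five.
\end{proof}

\begin{lemma}\label{relations}
In each row of the following table $\mu\equiv\mu'$, and $Z$ divides
$\mu'$. The last column is $\deg\mu'-\deg\mu$.
{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|c}
 & \mu & \mu' & (\val\mu)/pq & \\ \hline
{\rm A1} & Y^{6p} & W^2X^{4p-2a}Z^{5q} & 2820p+30 & 3-2a\\
{\rm A2} & X^{26q-3p+2a-2}Y^{3p} & VZ^{26q} & 12220q+940a-925 & 3-2a\\
{\rm A3} & X^{10p+2a+1} & W^2Y^{6p}Z^{10q} & 4700p+940a+470 & 3-2a\\
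\hline
{\rm B1} & WY^{7p} & VX^{7p-q-a+1}Z^{q} & 3290p+470a-155 & 1-a\\
{\rm B2} & WX^{5p+6q+a-1} & VY^{5p}Z^{6q} & 2350p+2820q+940a-660 & 1-a\\
\hline
{\rm C1} & W^2Y^{9p} & VX^{9p-16q+1}Z^{16q} & 4230p+940a-335 & 0\\
{\rm C2} & W^2X^{3p+21q-1} & VY^{3p}Z^{21q} & 1410p+9870q+940a-850 & 0\\
\hline
{\rm D1} & VY^{7p} & X^{7p-9q+2a-1}Z^{9q} & 3290p+940a-578 & 2a-2\\
{\rm D2} & VX^{19q-p}Y^{p} & W^2Z^{19q} & 8930q+940a-608 & 1\\
{\rm D3} & VX^{5p+14q-2a+1} & Y^{5p}Z^{14q} & 2350p+6580q-143 & 2a-2\\
\hline
{\rm E1} & WX^{4p+3-a}Y^{2p} & Z^{15q} & 7050q-180 & a-1\\
{\rm E2} & X^{a+3}Y^{8p} & WZ^{20q} & 3760p+470a+1450 & 2-a
\end{array}
$$}
\end{lemma}

\begin{proof}
All exponents are positive by (\ref{param}). Substituting (\ref{units})
and using $5q=2p+1$, we find that both $\mu$ and $\mu'$ have the value
listed. The last column is read off from the exponents.
\end{proof}

\begin{remark}\label{picture}
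We explain how the numbers were chosen. This remark is motivation only,
and no proof depends on it.

Let $\Lambda=\{(\eta,\theta)\in\mathbb Z^2:\eta\equiv6\theta \pmod{47}\}$.
Send $X^\alpha Y^\beta Z^\zeta$ to the point $(\beta/2p,\zeta/5q)$ of the
torus $\mathbb R^2/\Lambda$. The monomials of degree $n$ in $X,Y,Z$ then
fill a triangle $T$ of side about $s=n/2p$. Such pictures are standard in
the study of abelian Cayley graphs; see \cite{df}. Multiplication by $W$
and by $V$ acts as translation by $N=(-1,3)$ and by $U=(3/2,-26/5)$.

For $6.8<s<7$, the set $T$ is a disc and $T\cup(T+N)$ is an annulus.
Adding $T+2N$ leaves one hole, and $T+U$ covers that hole. The values of
$W^2$ and $V$ are both close to $2a\val X$. So $\delta_n$ is roughly
$4ap^2$ times the sum of the areas missed by the disc and by the annulus.
As a function of $s$, the area of a union of translates of $T$ has the
Euler characteristic as its second derivative. The disc contributes $1$
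and the annulus $0$. The hole would contribute $-1$, but $V$ removes it.
Thus $\delta_n$ should be concave, as Proposition \ref{compare}(3)
requires for a decrease.
\end{remark}

\section{The Hilbert function in embedding dimension five}

We keep the notation of section 3. Throughout this section $n$ is an
integer with
\begin{equation}\label{window}
34q+50\leq n\leq 35q-2a-6,
\end{equation}
and $j=n+1$. Since $14p=35q-7$, we have
\begin{equation}\label{jbounds}
34q+51\leq j<35q \quad\mbox{ and }\quad j+2a\leq14p+2 .
\end{equation}

Call a monomial {\em admissible} if its degree is at least $j$. The ideal
$\m^{j}$ is spanned topologically by the $t^\gamma$ for which $\gamma$ is
the value of an admissible monomial. For $z\m^{j-1}$ the same holds with
admissible monomials divisible by $Z$. Hence $\nu_n=|\A|$, where $\A$ is
the set of values of admissible monomials that are not values of
admissible monomials divisible by $Z$. Counts of this kind go back to the
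use of Ap\'ery sets in \cite{pt} and \cite{cjz}.

\begin{definition}
A {\em basic monomial of excess $\varepsilon$} is a monomial of degree
$j+\varepsilon$ of one of the forms
$$
X^\alpha Y^\beta\ \mbox{ with } 0\leq\varepsilon\leq2a-4,
\qquad
WX^\alpha Y^\beta\ \mbox{ with } 0\leq\varepsilon\leq a-2 .
$$
\end{definition}

\begin{lemma}\label{upper}
Every element of $\A$ is the value of a basic monomial.
\end{lemma}

\begin{proof}
Let $\gamma\in\A$, and let $\mu$ be a monomial of value $\gamma$ and of
the largest possible degree $j+\varepsilon$. Then $\varepsilon\geq0$ and
$Z$ does not divide $\mu$. Write $\mu=X^\alpha Y^\beta W^kV^l$. Replacing
$W^{47}$ or $V^{10}$ by means of $f_1$ or $f_2$ raises the degree. Hence
$k\leq46$ and $l\leq9$, and so
$$
\alpha+\beta\geq j-55\geq34q-4 .
$$
Suppose that $\mu$ is not basic. We show that $\mu$ is divisible by the
left side of a relation in Lemma \ref{relations} whose last entry is at
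least $-\varepsilon$. That relation turns $\mu$ into an admissible
monomial divisible by $Z$, which contradicts $\gamma\in\A$. In each case
we apply Lemma \ref{twovar} to three relations.

\vskip 2mm\noindent
{\it Case 1: $l\geq1$.} Use D1, D2, D3, all of which raise the degree.
One of them applies, since
$$
\max\{6p+19q,\ 6p+14q-2a+1\}-1=34q-4\leq\alpha+\beta .
$$

\vskip 1mm\noindent
{\it Case 2: $l=0$ and $k\geq2$.} Use C1, E1, C2, none of which lowers the
degree. One of them applies, since
$$
\max\{13p+3-a,\ 5p+21q-1\}-1<\tfrac{67}{2}q\leq34q-4 .
$$

\vskip 1mm\noindent
{\it Case 3: $l=0$, $k=1$ and $\varepsilon\geq a-1$.} Use B1, E1, B2,
which lower the degree by at most $a-1$. One of them applies, since
$$
\max\{11p+3-a,\ 7p+6q+a-1\}-1<28q\leq34q-4 .
$$

\vskip 1mm\noindent
{\it Case 4: $l=k=0$ and $\varepsilon\geq2a-3$.} Use A1, A2, A3, which
lower the degree by $2a-3$. One of them applies, since
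$$
\max\{26q+3p+2a-2,\ 13p+2a+1\}-1<\tfrac{67}{2}q+2a-3
\leq j+\varepsilon=\alpha+\beta . \qedhere
$$
\end{proof}

Next we determine all admissible monomials that share a value with a basic
one.

\begin{lemma}\label{lower}
Let $\mu$ be a basic monomial, and let $\mu'\neq\mu$ be an admissible
monomial with $\mu'\equiv\mu$. Then $\mu'$ is obtained from $\mu$ by a
single application of {\rm E1} or {\rm E2}, from left to right. In
particular $Z$ divides $\mu'$.
\end{lemma}

\begin{proof}
Write $\mu=X^\alpha Y^\beta W^k$ with $k\in\{0,1\}$, and
$\mu'=X^{\alpha'}Y^{\beta'}Z^{\zeta'}W^{k'}V^{l'}$. Put $s=\alpha+\beta$
and $s'=\alpha'+\beta'+\zeta'$. We measure values in units of $pq$. Then
$X,Y,Z$ have the values $470$, $470+5/p$ and $470-12/q$. Set
$C=470(j+2a)$.

By (\ref{jbounds}), $s\leq j+2a-4<14p$. Hence $5\beta/p<70$, and the
common value $\gamma$ of $\mu$ and $\mu'$ satisfies
\begin{equation}\label{valbound}
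\begin{array}{ll}
\gamma<470(j+2a-4)+70=C-1810 & \mbox{ if } k=0,\\[1mm]
\gamma<470(j+a-3)+(470a-190)+70=C-1530 & \mbox{ if } k=1 .
\end{array}
\end{equation}

\vskip 2mm\noindent
{\it Claim: $l'=0$, $|k'-k|\leq1$ and $s'<14p$.}

\vskip 2mm\noindent
The variable $Z$ has the least value, and $12j/q<420$. So an admissible
monomial with a factor $g$ of degree $r\leq 3$ has value greater than
$(\val g)/pq+470(j-r)-420$. For $g=V$, $W^2$, $W^3$ this lower bound is
$$
C-1503,\qquad C-1740,\qquad C+470a-2400\geq C-990,
$$
respectively. Comparing with (\ref{valbound}), we get $l'=0$ and
$k'\leq k+1$. Also $k'\geq0\geq k-1$. If $s'\geq14p$, then
$\gamma\geq14p(470-12/q)>470\cdot14p-420$, because $p/q<5/2$. But
(\ref{jbounds}) and (\ref{valbound}) give $\gamma<470\cdot14p-590$. This
proves the claim.

\vskip 2mm\noindent
Put $\kappa=k'-k$. Dividing the equality of the two values by $10$, we
obtain
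$$
47(s'-s+\kappa a)+\frac{\beta'-\beta}{2p}-\frac{6\zeta'}{5q}-19\kappa=0 .
$$
Since $5q$ is prime to $2p$ and to $6$, there are integers $\eta$ and
$\theta\geq0$ such that
$$
\beta'-\beta=2p\eta,\qquad \zeta'=5q\theta,\qquad
\eta-6\theta\equiv19\kappa\pmod{47}.
$$
From $\beta<14p$ and $\beta'\geq0$ we get $\eta\geq-6$. From
$\zeta'\leq s'<14p$ we get $\theta\leq6$. From
$2p(\eta+\theta)\leq\beta'+\zeta'<14p$ we get $\eta+\theta\leq6$. Hence,
for $\theta=0,1,\ldots,6$, the integer $\eta-6\theta$ lies in
$$
[-6,6],\ \ [-12,-1],\ \ [-18,-8],\ \ [-24,-15],\ \ [-30,-22],\ \
[-36,-29],\ \ [-42,-36],
$$
respectively. For $\kappa=0,-1,1$ the congruence therefore forces
$\eta-6\theta=0,-19,-28$, and the only solutions are
$$
(\kappa,\eta,\theta)=(0,0,0),\quad(-1,-1,3),\quad(1,-4,4).
$$
The exponent $\alpha'$ is determined by the value and the other exponents.
The first solution thus gives $\mu'=\mu$. The second gives the relation
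E1, and the third gives E2.
\end{proof}

The two lemmas determine $\A$, and hence the Hilbert function.

\begin{theorem}\label{main}
Let $a,p,q$ satisfy {\rm(\ref{param})}, and let $R$ be the ring of the
numerical semigroup
$$
\langle\,470pq-12p,\ \ 470pq,\ \ 470pq+5q,\ \ (470a-190)pq,\ \
(940a-613)pq\,\rangle
$$
over any field. Then $R$ is a complete intersection of embedding dimension
five and multiplicity $e=470pq-12p$. For $34q+50\leq n\leq35q-2a-6$,
$$
H_R(n)=e-(a-2)(n+1)-(14a-18)p-8a+6-\binom{a-1}{2}.
$$
In particular, if $q>2a+56$, then $H_R$ decreases by $a-2$ at each of
$q-2a-56$ consecutive steps.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{ci}. Let $\mu$ be a basic monomial
of excess $\varepsilon$. An application of E1 raises the degree, and an
application of E2 lowers it by $a-2$. So by Lemma \ref{lower}, the value
of $\mu$ lies outside $\A$ if and only if
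\begin{enumerate}
\item[(i)] $WX^{4p+3-a}Y^{2p}$ divides $\mu$, or
\item[(ii)] $X^{a+3}Y^{8p}$ divides $\mu$ and $\varepsilon\geq a-2$.
\end{enumerate}
By the same lemma, distinct basic monomials have distinct values. By Lemma
\ref{upper}, $\nu_n$ is therefore the number of basic monomials that
satisfy neither (i) nor (ii).

We count these for each $\varepsilon$. Recall that, for $s\geq r$, exactly
$r$ monomials of degree $s$ in $X,Y$ are not divisible by a given monomial
of degree $r$. Here $\alpha+\beta\geq j-1>13p$.

\vskip 2mm\noindent
{\it The form $X^\alpha Y^\beta$.} For $0\leq\varepsilon\leq a-3$, all
$j+\varepsilon+1$ monomials are counted. For each of the $a-1$ values
$a-2\leq\varepsilon\leq2a-4$, condition (ii) leaves $8p+a+3$ monomials.

\vskip 2mm\noindent
{\it The form $WX^\alpha Y^\beta$.} For each of the $a-2$ values
$0\leq\varepsilon\leq a-3$, condition (i) leaves $6p+3-a$ monomials. Let
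$\varepsilon=a-2$. If $\alpha<a+3$ or $\beta<2p$, then neither condition
holds. If $\alpha\geq a+3$ and $\beta\geq2p$, then one of them holds.
Indeed, otherwise $\alpha<4p+3-a$ and $\beta<8p$, contrary to
$\alpha+\beta>13p$. So $2p+a+3$ monomials are left.

\vskip 2mm\noindent
Adding up, we find
\begin{align*}
\nu_n&=\sum_{\varepsilon=0}^{a-3}(j+\varepsilon+1)+(a-1)(8p+a+3)
+(a-2)(6p+3-a)+(2p+a+3)\\
&=(a-2)j+\binom{a-1}{2}+(14a-18)p+8a-6 .
\end{align*}
Since $j=n+1$, the formula follows from Proposition \ref{compare}(2).
\end{proof}

\section{Ratliff-Rush closures and larger embedding dimensions}

We first show that, in the range of Theorem \ref{main}, the Ratliff-Rush
filtration is already stable. The whole decrease thus comes from the
module $\oplus_n\,\rr{n}/\m^n$.

\begin{proposition}\label{defect}
Let $R$ be as in Theorem \ref{main}, and let $n$ satisfy
{\rm(\ref{window})}. Then $\rr{n+1}=z\rr{n}$. If $n+1$ also satisfies
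{\rm(\ref{window})}, then $\delta_{n+2}-2\delta_{n+1}+\delta_n=2-a$.
\end{proposition}

\begin{proof}
By the proof of Proposition \ref{ci}, the monomials
$Y^\beta Z^\zeta W^kV^l$ with $\beta<p$, $\zeta<q$, $k\leq46$ and $l\leq9$
form a basis of $R$ over $\Bbbk[\![X]\!]$. So their values represent all
residues modulo $\val X$. By (\ref{param}), these values are less than
$$
(475p+470q+46\cdot470a+9\cdot940a)\,pq<4400\,pq^2<ne .
$$
Hence $t^{ne}\Bbbk[\![t]\!]\subseteq R$. By Proposition \ref{compare}(1),
every $c\in\rr{n+1}$ has order at least $(n+1)e$ in $t$. Thus $c/z\in R$,
and $c/z\in\rr{n+1}:z=\rr{n}$. This proves that $\rho_n=0$. The second
assertion follows from Proposition \ref{compare}(2) and Theorem
\ref{main}.
\end{proof}

To raise the embedding dimension we use a gluing of the kind studied in
\cite{ams} and \cite{jz}.

\begin{corollary}\label{all}
Let $r\geq5$, and let $L$ and $D$ be positive integers. Over any field
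there is a complete intersection numerical semigroup ring $R$ of embedding
dimension $r$ such that $H_R(n)-H_R(n+1)\geq D$ for $L$ consecutive values
of $n$.
\end{corollary}

\begin{proof}
We use induction on $r$. For $r=5$, take $a=D+2$ and $q$ large in Theorem
\ref{main}. Let $(R,\m)$, with semigroup $\Gamma$, be an example for $r$,
$L+1$ and $D$. Choose an odd $g\in\Gamma$ with $t^g\in\m^2$, and let
$\Gamma'$ be generated by $g$ and $\{2\gamma:\gamma\in\Gamma\}$. The ring
of $\Gamma'$ is
$$
S\cong R[T]/(T^2-t^g)=R\oplus RT,
$$
which is a complete intersection. Since $T^2\in\m^2$, its maximal ideal
$\n$ satisfies $\n^n=\m^n\oplus\m^{n-1}T$ for $n\geq1$. Hence
$H_S(n)=H_R(n)+H_R(n-1)$. So $S$ has embedding dimension $r+1$, and $H_S$
decreases by at least $2D$ at $L$ consecutive steps.
\end{proof}

The following is the first member of our family for which Theorem
\ref{main} exhibits a decrease. We have not tried to minimize the
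multiplicity among all five-generated examples.

\begin{example}
Take $a=3$, $q=65$ and $p=162$. Then
$$
\Gamma=\langle\,4947156,\ 4949100,\ 4949425,\ 12846600,\
23239710\,\rangle ,
$$
and $R$ is defined by the four equations
$$
W^{47}=X^{122},\quad V^{10}=X^{21}W^{10},\quad
Y^{162}=X^{97}W^{16}V^5,\quad Z^{65}=X^{41}W^2V^4 .
$$
By Theorem \ref{main}, $H_R(n)=4943248-n$ for $2260\leq n\leq2263$. The
four values are
$$
4940988,\quad 4940987,\quad 4940986,\quad 4940985 .
$$
\end{example}

\end{document}
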